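\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{{\rm d}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\allowdisplaybreaks

\begin{document}
\title[Exact rates and failure of convergence for fast diffusion]
{Exact rates and failure of convergence\\
to sign-changing asymptotic profiles\\ for fast diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study possibly sign-changing solutions of the Sobolev subcritical fast
diffusion equation on bounded domains near their extinction time. On any
domain, a rescaled solution that tends to a non-degenerate profile and is not
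eventually stationary is shown to have an exact exponential rate, with an
eigenfunction as leading term. For degenerate profiles the same is true under
an integrability condition. Without a condition of this kind, convergence
itself can fail. In dimension $N\ge3$, for every exponent $q$ that is not an
even integer, we construct a smooth domain and solutions whose rescaled orbits
accumulate on a closed curve of profiles. For $N\ge2$ and the same exponents,
convergence can be arbitrarily slow. Both examples rest on the fact that a small
multiple of any smooth function can be realized as a reduced energy by
deforming the boundary.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded domain, let $2<q<2N/(N-2)_+$ and put
$b(r):=|r|^{q-2}r$. For $u_0\in H^1_0(\Omega)\setminus\{0\}$ we consider the
energy solution (see \cite[\S2]{AM}) of
\begin{equation}\label{fde}
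\partial_t b(u)=\Delta u\ \text{ in }\Omega\times(0,\infty),\qquad
u|_{\partial\Omega}=0,\qquad u|_{t=0}=u_0 .
\end{equation}
It becomes extinct at a finite time $t_*$. In the variable
$s=\log(t_*/(t_*-t))$, the \emph{rescaled solution}
$v(s)=(t_*-t)^{-1/(q-2)}u(t)$ satisfies
\begin{equation}\label{resc}
\partial_s b(v)=\Delta v+\lambda b(v)=-J'(v),\qquad
J(w):=\frac12\|\nabla w\|_2^2-\frac\lambda q\|w\|_q^q,
\end{equation}
where $\lambda:=(q-1)/(q-2)$. By the work of Berryman and Holland \cite{BH} and
its extensions (see \cite{AK}), the norms of $v(s)$ in $H^1_0(\Omega)$ and
$L^q(\Omega)$ stay between positive constants. Moreover, each sequence
$s_j\to\infty$ has a subsequence along which $v$ converges in $H^1_0(\Omega)$ to
an \emph{asymptotic profile}, that is, to a nontrivial solution of
\begin{equation}\label{stat}
-\Delta\phi=\lambda b(\phi)\ \text{ in }\Omega,\qquad \phi|_{\partial\Omega}=0 .
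\end{equation}
A profile is \emph{non-degenerate} if
$\mathcal L_\phi:=-\Delta-\lambda(q-1)|\phi|^{q-2}$ has trivial kernel. We write
$\nu_+$ for the least positive eigenvalue of
\begin{equation}\label{ev}
\mathcal L_\phi\psi=\nu|\phi|^{q-2}\psi,\qquad\psi\in H^1_0(\Omega).
\end{equation}

Non-negative solutions on smooth domains are well understood. They converge to a
single profile \cite{FS}, at least at an algebraic rate \cite{JX}. Bonforte and
Figalli \cite{BF} obtained the rate $\e^{-\nu_+s/(q-1)}$ for non-degenerate
profiles. Choi, McCann and Seis \cite{CMS} showed that in general either this
rate holds or the error is at least $c/s$, and gave higher-order expansions (see
also \cite{CS}). Akagi, Ikoma and Maekawa \cite{AIM} recently treated positive
profiles satisfying a Morse--Bott condition.

For sign-changing solutions, Akagi \cite[Theorem 1.1]{A} proved exponential
convergence, with a non-sharp exponent, when one limit point is non-degenerate.
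Akagi and Maekawa \cite{AM} improved this, under the same hypothesis and on any
bounded domain, to
\begin{equation}\label{AMrate}
\|v(s)-\phi\|_{H^1_0(\Omega)}\le C\e^{-\nu_+s/(q-1)},
\end{equation}
and they proved a matching lower bound for suitable data near least-energy
profiles. Our first result replaces the upper bound by an asymptotic formula,
and it allows degenerate profiles. Set $\gamma:=\min\{1,q-2\}$.

\begin{theorem}[Exact rate of convergence]\label{T:rate}
Let $\Omega$ be any bounded domain, $v$ a rescaled solution and $\phi$ a
profile. Both may change sign, and $\phi$ may be degenerate. Then exactly one of
the following holds.
\begin{enumerate}
\item[(a)] $v(s)=\phi$ for all large $s$.
\item[(b)] There is an eigenpair $(\nu,\psi)$ of \eqref{ev}, with $\nu>0$ and
$\psi\ne0$, such that, as $s\to\infty$,
\begin{gather*}
\e^{\nu s/(q-1)}(v(s)-\phi)\to\psi\quad\text{strongly in }H^1_0(\Omega),\\
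\e^{2\nu s/(q-1)}\big(J(v(s))-J(\phi)\big)\to
\frac\nu2\int_\Omega|\phi|^{q-2}\psi^2\,\d x .
\end{gather*}
\item[(c)] $\int_0^\infty\|v(s)-\phi\|_{H^1_0(\Omega)}^\gamma\,\d s=\infty$.
\end{enumerate}
\end{theorem}

Since \eqref{AMrate} excludes (c), we obtain:

\begin{corollary}[Non-degenerate profiles]
If a non-degenerate profile $\phi$ is a limit point of $v(s)$ as $s\to\infty$,
then {\rm(a)} or {\rm(b)} holds.
\end{corollary}

One would like to drop all hypotheses and prove, as for non-negative solutions,
that every rescaled solution converges with some rate. If $q$ is an even
integer, then $J$ is analytic and the \L ojasiewicz--Simon inequality \cite{Si}
applies. For the other exponents, convergence of sign-changing solutions is
recorded as an open problem in \cite[\S1]{A}. Our main results answer it in the
negative. A function $w$ is called \emph{odd} if $w(-x)=-w(x)$ and \emph{even}
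if $w(-x)=w(x)$.

\begin{theorem}[Failure of convergence]\label{T:non}
Let $N\ge3$ and suppose that $q$ is not an even integer. Then there are a bounded
$C^\infty$ domain $\Omega=-\Omega$, a Jordan curve
$\mathcal C\subset H^1_0(\Omega)$ of sign-changing profiles, and a nonempty open
subset of the odd functions in $H^1_0(\Omega)$, such that for each $u_0$ in this
subset the $\omega$-limit set of $v$ is all of $\mathcal C$.
\end{theorem}

\begin{theorem}[Arbitrarily slow convergence]\label{T:slow}
Let $N\ge2$, suppose that $q$ is not an even integer, and let $\epsilon(s)>0$
tend to zero as $s\to\infty$. Then there are a bounded $C^\infty$ domain
$\Omega$, a profile $\phi$ and a rescaled solution $v$ such that $v(s)\to\phi$
in $H^1_0(\Omega)$, while $\|v(s)-\phi\|_q\ge\epsilon(s)$ for all large $s$.
\end{theorem}

\begin{remark}[Scope of the results]
The domains in both theorems can be chosen arbitrarily $C^\infty$-close to a
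spherical shell. For $q$ close to $2$ they can be chosen close to a ball, and
hence uniformly convex. The condition on $q$ is necessary, as explained above,
and for $N=1$ all profiles are non-degenerate. We do not decide whether
convergence can fail for $N=2$, nor whether (a) can occur for a non-stationary
solution. For non-negative solutions on smooth domains, the pointwise lower
bound of \cite{CMS} is more precise than (c).
\end{remark}

Non-convergent solutions of $u_t=\Delta u+f(x,u)$ were constructed by
Pol\'a\v cik and Rybakowski \cite{PR} and by Pol\'a\v cik and Simondon
\cite{PS}. They choose $f$ so as to embed a spiralling gradient flow like that of
Palis and de Melo \cite{PdM}. We use such a spiral too, but our equation is
fixed and only $\Omega$ can be chosen. The mechanism is as follows. Where the
nodal set of $\phi$ meets $\partial\Omega$, the function
$|\nabla\phi|^2$ on $\partial\Omega$ has a singularity of order $2q$. As a
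result, the derivative of a reduced energy with respect to the domain is a
Radon-type transform that smooths by only finitely many derivatives, and it can
be inverted. This yields the realization result, Theorem~\ref{T:real}.
Combining a Radon inversion with a Nash--Moser scheme is the strategy of
Guillemin's construction of Zoll surfaces \cite{Gu}.

\medskip\noindent{\bf Plan of the paper.}
Section~\ref{S:rate} proves Theorem~\ref{T:rate} and is independent of the
rest. Section~\ref{S:ref} provides a reference profile.
Sections~\ref{S:red} and~\ref{S:real} analyze the reduced energy and prove the
realization result. Theorems~\ref{T:non} and~\ref{T:slow} are proved in
Section~\ref{S:flow}. The Appendix contains a pointwise regularity lemma.

\medskip\noindent{\bf Notation.}
We put $n:=N-1$ and $q':=q/(q-1)$, and $\|\cdot\|_p$ is the $L^p$ norm. Positive
constants $c,C$ may change from one occurrence to the next. We fix
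$\alpha\in(0,\gamma)$ with $2q+\alpha\notin\mathbb N$, and an even function
$\vartheta\in C_c^\infty(-1,1)$ with $0\le\vartheta\le1$ and $\vartheta=1$ on
$[-\frac12,\frac12]$. Finally, $B_r:=\{\eta\in\R^n:|\eta|<r\}$.

\section{Exact rate of convergence}\label{S:rate}

In this section $|\cdot|$ and $(\cdot,\cdot)$ are the norm and the inner product
of $H^{-1}(\Omega)$. Set $f:=b(v)-b(\phi)$ and $F:=-\Delta(v-\phi)$, so that
$|F|=\|v-\phi\|_{H^1_0}$. The functional
\[
\Psi(f):=\tfrac1{q'}\|b(\phi)+f\|_{q'}^{q'}-\tfrac1{q'}\|b(\phi)\|_{q'}^{q'}
-\langle f,\phi\rangle\ge0=\Psi(0)
\]
is convex and lower semicontinuous on $H^{-1}(\Omega)$, and \eqref{resc} reads
$f'=\lambda f-F$ with $F=\partial\Psi(f)$. By the theory of subdifferential
flows \cite{Br}, this equation holds for every $s$ if $f'$ is the right
derivative. Furthermore, $\mathcal E:=\Psi(f)-\frac\lambda2|f|^2$ is locally
absolutely continuous, and
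\begin{equation}\label{brezis}
\mathcal E'=-|f'|^2,\qquad \e^{-\lambda s}|f'(s)|\ \text{ is non-increasing}.
\end{equation}

The operator $\mathcal K:=(q-1)|\phi|^{q-2}(-\Delta)^{-1}$ is compact,
self-adjoint and non-negative on $H^{-1}(\Omega)$. It is injective, since
$\phi\ne0$ a.e.\ by unique continuation. The eigenvalues of
$\mathcal A:=\mathcal K^{-1}-\lambda$ are the numbers $\nu/(q-1)$ with $\nu$ as
in \eqref{ev}. As $v$ is bounded in $H^1_0(\Omega)$, Taylor's formula and the
H\"older and Sobolev inequalities give
\begin{equation}\label{taylor}
f=\mathcal KF+e,\qquad|e|\le C|F|^{1+\gamma},\qquad
|2\Psi(f)-(f,F)|\le C|F|^{2+\gamma}.
\end{equation}
In particular $|f|\le C|F|$.

\begin{lemma}\label{L:lin}
The function $\e^{-\lambda s}|f(s)|$ is non-increasing. For $s\ge0$ and
$0<t\le2$,
\begin{gather}
|F(s+t)|\le C\min\{|F(s)|,\ t^{-1}|f(s)|\},\label{smooth}\\
|f(s+t)-\e^{-t\mathcal A}f(s)|\le C|F(s)|^{1+\gamma/2}.\label{lin}
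\end{gather}
\end{lemma}

\begin{proof}
By convexity, $\frac12(|f|^2)'+\Psi(f)\le\lambda|f|^2$. This gives the first
claim, and also a point $s'\in[s,s+t/2]$ with $\mathcal E(s')\le C|f(s)|^2/t$.
Since $\mathcal E(s+t)\ge-C|f(s)|^2$, \eqref{brezis} yields
$t|f'(s+t)|^2\le C|f(s)|^2/t$. It also yields $|f'(s+t)|\le C|F(s)|$. Thus
\eqref{smooth} holds.

Let $\bar F(t):=\e^{-t\mathcal A}F(s)$ and $w(t):=f(s+t)-\mathcal K\bar F(t)$.
Then $w'=\lambda w-(F-\bar F)$ and $w=\mathcal K(F-\bar F)+e$. Hence
\[
\tfrac12(|w|^2)'\le\lambda|w|^2+|e|\,|F-\bar F|\le\lambda|w|^2+C|F(s)|^{2+\gamma}.
\]
Since $w(0)=e(s)$ and
$\e^{-t\mathcal A}f(s)-\mathcal K\bar F(t)=\e^{-t\mathcal A}e(s)$, we get
\eqref{lin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rate}]
The three cases exclude one another. Assume that (a) and (c) fail. Then
$f(s)\ne0$ for all $s$ by Lemma~\ref{L:lin}, and
$M(s):=\sup_{s'\ge s}|F(s')|\to0$ by \eqref{smooth}. Define
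\[
\omega:=\sup\{\kappa\ge0:|F(s)|=O(\e^{-\kappa s})\}.
\]
For each spectral projection $P$ of $\mathcal A$ of finite rank,
\begin{equation}\label{modes}
(Pf)'=-\mathcal APf+\mathcal K^{-1}Pe .
\end{equation}

\emph{Step 1: $\omega>0$.} Let $P$ correspond to the eigenvalues $\le0$. Then
$|Pf|'\ge-C|e|$. Since (c) fails,
$|Pf(s)|\le C\int_s^\infty|F|^{1+\gamma}=o(M(s))$. Applying \eqref{lin} $L$
times with $t=1$, we find
\[
|(1-P)f(s+L)|\le C\e^{-\nu_+L/(q-1)}M(s)+CM(s)^{1+\gamma/2},
\]
with $C$ independent of $L$. Fix $L$ large. By \eqref{smooth},
$M(s+L+1)\le M(s)/2$ for large $s$, and so $\omega>0$.

\emph{Step 2: $\omega<\infty$.} We use a discrete form of logarithmic convexity
(cf.\ \cite{AN}). Suppose that $\omega=\infty$ and put
$x(s):=\e^{-\lambda s}|f(s)|$. Then $|f|^2\le x$ for large $s$. There are
arbitrarily large $s$ such that
\[
x(s+2t)\ge x(s)/2\quad\text{with}\quad t:=x(s)^{\gamma/16}.
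\]
Indeed, otherwise $x$ would be halved on consecutive intervals of summable
lengths, and would vanish in finite time. Fix such $s$ and $t$, and set
$s_i:=s+it$, $x_i:=x(s_i)$ and $r_i:=x_{i+1}/x_i\le1$. Then $r_0,r_1\ge1/2$.

Let $i\ge1$ and $r_{i-1},r_i\ge1/4$. The numbers
$y_k:=|\e^{-kt(\mathcal A+\lambda)}f(s_i)|/|f(s_i)|$ satisfy $y_1^2\le y_2$. By
\eqref{lin} and \eqref{smooth},
\[
|y_1-r_i|+|y_2-r_ir_{i+1}|
\le C\frac{(|f(s_{i-1})|/t)^{1+\gamma/2}}{|f(s_i)|}\le Ct^{-2}x_i^{\gamma/4}.
\]
Therefore $r_{i+1}\ge r_i-Ct^{-2}x_i^{\gamma/4}$. Suppose that $m$ is the first
index with $r_m<1/4$, and let $l\ge1$ be the last index before it with
$r_l\ge1/2$. Then $x_{i+1}\le x_i/2$ for $l<i<m$, so
\[
\tfrac14\le r_l-r_m\le Ct^{-2}x_0^{\gamma/4}=Cx_0^{\gamma/8}.
\]
This is impossible if $s$ is large. Hence $r_i\ge1/4$ for all $i$, which
contradicts $\omega=\infty$.

\emph{Step 3: the leading term.} Choose $\omega'\in(\omega,(1+\gamma/2)\omega)$
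so that $\mathcal A$ has no eigenvalue in $(\omega,\omega']$, and let $P$ now
correspond to the eigenvalues $\le\omega$. Iterating \eqref{lin} gives
$(1-P)f=O(\e^{-\omega's})$. By \eqref{modes}, the component of $f$ belonging to
an eigenvalue $\omega_j\le\omega$ equals $\e^{-\omega_js}f_j+O(\e^{-\omega's})$
with $f_j$ constant, and necessarily $f_j=0$ if $\omega_j<\omega$. Thus
\[
f(s)=\e^{-\omega s}f_*+O(\e^{-\omega's}),\qquad\mathcal Af_*=\omega f_* .
\]
Here $f_*\ne0$ by \eqref{smooth} and the definition of $\omega$.

By \eqref{smooth}, $\e^{\omega s}F$ is bounded. By \eqref{taylor} it converges
weakly to $F_*:=(\omega+\lambda)f_*$, and
$\e^{2\omega s}\mathcal E\to\frac\omega2|f_*|^2$. From \eqref{brezis} we have
$t\e^{-2\lambda t}|f'(s)|^2\le\mathcal E(s-t)-\mathcal E(s)$. Letting
$s\to\infty$ and then $t\to0$, we obtain
$\limsup\e^{\omega s}|f'(s)|\le\omega|f_*|$. Hence the weak convergence
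$\e^{\omega s}f'\rightharpoonup-\omega f_*$ is strong, and so is that of
$\e^{\omega s}F$. This is the first limit in (b), with
$\psi=(-\Delta)^{-1}F_*$ and $\nu=(q-1)\omega$. The second follows by expanding
$J$ to second order at $\phi$.
\end{proof}

\section{A reference profile}\label{S:ref}

From now on $N\ge2$. Let $S_a:=\{a<|x|<1\}$ for $0<a<1/4$, let $S_0$ be the unit
ball, and put $S_a^+:=S_a\cap\{x_N>0\}$. For $w\ne0$ set
\[
R(w):=\frac{\|\nabla w\|_2^2}{\|w\|_q^2},\qquad
I(w):=\max_{r>0}J(rw)=\text{const}\cdot R(w)^{q/(q-2)} .
\]
We recall Hadamard's formula. Let $\Omega$ be piecewise smooth with outer normal
$\mathbf n$, let $w\in C^2(\overline\Omega)$ vanish on $\partial\Omega$, and let
$X$ be a smooth vector field. Then
$\mathcal D_X(w):=\frac{\d}{\d s}\big|_{s=0}J(w\circ({\rm id}+sX)^{-1})$
satisfies
\begin{equation}\label{had}
\mathcal D_X(w)=\int_\Omega(\Delta w+\lambda b(w))\,X\cdot\nabla w
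-\frac12\int_{\partial\Omega}|\nabla w|^2X\cdot\mathbf n .
\end{equation}

\begin{lemma}\label{L:ref}
There are $a\in[0,1/4)$ and a profile
$\phi_*\in C^{3,\alpha}(\overline{\Omega_*})$ on $\Omega_*:=S_a$ with the
following properties.
\begin{enumerate}
\item[(i)] $\phi_*$ is $O(n)$-invariant in $(x_1,\dots,x_n)$, it changes sign
under $x_N\mapsto-x_N$, and
$\phi_*\ge c\,x_N\operatorname{dist}(x,\partial\Omega_*)$ for $x_N>0$.
\item[(ii)] On odd functions, $\mathcal L_{\phi_*}$ has Morse index one, and its
kernel is spanned by $Z_i:=x_i\partial_N\phi_*-x_N\partial_i\phi_*$,
$1\le i\le n$. Moreover $Z_i>0$ in $\Omega_*\cap\{x_i>0\}$.
\end{enumerate}
If $q$ is close to $2$, one can take $a=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to symmetric functions.} Let $E(a)$ be the minimum of
$I$ on $H^1_0(S_a^+)\setminus\{0\}$. By cap symmetrization, it is attained by a
positive $O(n)$-invariant solution $\phi$ of \eqref{stat} in $S_a^+$ that is
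non-increasing in the angle from the $x_N$-axis. Reflecting it with a change of
sign gives a solution in $C^{3,\alpha}(\overline{S_a})$. The bound in (i)
follows from Hopf's lemma and, near the edges of $S_a^+$, from comparison with
the harmonic functions $x_N(|x|^{-N}-1)$ and $x_N(a^{-N}-|x|^{-N})$.

The function $Z_1\not\equiv0$ lies in the kernel of $\mathcal L_\phi$ and is
non-negative in $S_a\cap\{x_1>0\}$. So it is the principal Dirichlet
eigenfunction there. The same holds in every direction orthogonal to $e_N$. Let
$\psi$ be an eigenfunction of $\mathcal L_\phi$ in $L^2(S_a)$ with eigenvalue
$\le0$, orthogonal to all $Z_i$. The antisymmetric part of $\psi$ with respect
to any hyperplane containing the $x_N$-axis must then vanish, so $\psi$ is
$O(n)$-invariant. If $\psi$ is also odd, it belongs to $H^1_0(S_a^+)$. On this
space $\mathcal L_\phi$ has index one, by minimality. It remains to choose $a$
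so that there is no $O(n)$-invariant $\psi\in H^1_0(S_a^+)\setminus\{0\}$ with
$\mathcal L_\phi\psi=0$.

Such a $\psi$ satisfies $\int\nabla\phi\cdot\nabla\psi=\int\phi^{q-1}\psi=0$. By
Courant's theorem it has exactly two nodal domains. H\"older's inequality gives
$R(\psi^\pm)\le(q-1)R(\phi)$. If $a=0$ and $q\downarrow2$, the normalized
functions $\psi^+$ and $\psi^-$ would therefore both converge in $L^2$ to the
first Dirichlet eigenfunction of $S_0^+$, although $\psi^+\psi^-=0$. This proves
the last assertion of the lemma.

\emph{Step 2: boundary identities.} For general $q$ we adapt Lin's use of
Pohozaev identities \cite{Lin}. Put
$m:=\partial_{\mathbf n}\phi\,\partial_{\mathbf n}\psi$. By \eqref{had},
$\mathcal D_X'(\phi)\psi=-\int_{\partial S_a^+}m\,X\cdot\mathbf n$. Now
$\mathcal D_{e_N}=0$, while $\mathcal D_x(w)$ is a linear combination of
$\|\nabla w\|_2^2$ and $\|w\|_q^q$. Hence
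\begin{equation}\label{poh}
\int_{\partial S_a^+}m\,e_N\cdot\mathbf n=\int_{\partial S_a^+}m\,x\cdot\mathbf n=0 .
\end{equation}

Let $a_0>0$ be small. Since $E$ is continuous, for large $K$ the function
$E(a)+K(a-a_0)^2$ has a local minimum at some $a\in(a_0/2,2a_0)$. Suppose that
$\psi$ exists for this $a$. Take a radial field $X$ that equals $x/|x|$ near
$|x|=a$ and vanishes near $|x|=1$. The $C^2$ function
\[
(s,r)\mapsto I\big((\phi+r\psi)\circ({\rm id}+sX)^{-1}\big)+K(a+s-a_0)^2
\]
has a local minimum at $(0,0)$, and its second derivative in $r$ vanishes there.
So the mixed derivative vanishes too. It equals $\mathcal D_X'(\phi)\psi$,
because the maximizing factor in the definition of $I(\phi+r\psi)$ is $1+o(r)$.
Thus $m$ has zero integral over the inner hemisphere and, by \eqref{poh}, over
the outer one. By Hopf's lemma and unique continuation, $m$ takes both signs on
each hemisphere.

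\emph{Step 3: conclusion.} In the meridian section of $S_a^+$, which is a
quarter annulus, the sets $\{\pm\psi>0\}$ are connected. By the Jordan curve
theorem, $m$ cannot have alternating signs at four successive boundary points.
Follow the boundary from the inner pole through the flat part to the outer pole.
After replacing $\psi$ by $-\psi$ if necessary, we find $\ell\in[0,1]$ with
\begin{equation}\label{signs}
m\le0\ \text{ on }\{x_N=0\},\qquad m\,(x_N-\ell)\ge0\ \text{ on }\{|x|=1\}.
\end{equation}

Suppose this happens along a sequence $a_0\to0$, and normalize
$\|\nabla\psi\|_2=1$. Then $\phi$ and $\psi$, extended by reflection and by
zero, are bounded in $H^1_0(S_0)$. By their equations they are bounded away from
zero in $L^q$. Along a subsequence they converge in $L^q$ and in
$C^2_{\rm loc}(\overline{S_0}\setminus\{0\})$ to nonzero limits. These solve the
same equations in $S_0$, since a point has zero capacity. The limits satisfy
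\eqref{signs}, and also \eqref{poh} with $a=0$. So the non-negative function
$m\,(e_N-\ell x)\cdot\mathbf n$ has zero integral over $\partial S_0^+$. Hence
$\partial_{\mathbf n}\psi=0$ on the flat part, and $\psi=0$ by unique
continuation. This is a contradiction.
\end{proof}

\section{The reduced energy on perturbed domains}\label{S:red}

In this section and the next, $t$ denotes a space coordinate, and $q$ is not an
even integer.

\subsection{Lyapunov--Schmidt reduction}
Let $\Sigma:=\{z\in\R^n:a\le|z|\le1\}$. We use coordinates
$(z,t)\in\Sigma\times\R$ in $\overline{\Omega_*}$, given by
\[
x=\frac{(z,|z|t)}{\sqrt{1+t^2}}\quad\text{if }a>0,\qquad
x=\frac{(z,t)}{\sqrt{1+t^2}}\quad\text{if }a=0 .
\]
They omit only points of the $x_N$-axis. The boundary corresponds to
$z\in\partial\Sigma$, the unit sphere to $z=y\in\Sph^{n-1}$, and $-x$ to
$(-z,-t)$.

Let $\mathcal V$ be the space of real, smooth, even functions $V(y,t)$ on the
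unit sphere that vanish for $|t|\ge4$, and let $|V|_k$ be the $C^k$ norm. For
$0<\varrho\le1/4$, let $|V|_{k,\varrho}$ be the sum of $|V|_k$ and the $C^k$
norm of the extension of $V$, holomorphic in $t$, to
$\{|{\rm Re}\,t|<2,\ |{\rm Im}\,t|<\varrho\}$. It is infinite if there is no
such extension. For small $V$ put
\[
\Phi_V(x):=\big(1+\vartheta(2-2|z|)\,V(z/|z|,t)\big)x,\qquad
\Omega_V:=\Phi_V(\Omega_*).
\]

For $\eta\in\R^n$ let $\phi_{0,\eta}$ be the rotation of $\phi_*$ whose axis has
direction $(-\eta,1)$. Then $\partial_{\eta_i}\phi_{0,\eta}=-Z_i$ at $\eta=0$,
and the nodal hyperplane of $\phi_{0,\eta}$ meets the unit sphere in
$\{t=\eta\cdot y\}$. By their symmetries, the functions
$\phi_*,-Z_1,\dots,-Z_n$ are linearly independent on $\Omega_*\cap\{|t|>4\}$.
Choose odd test functions $\beta_0,\dots,\beta_n$ on this set that are dual to
them in $L^2$. Define
\[
\mathsf c_i(\eta):=\frac{\int\phi_{0,\eta}\beta_i}{\int\phi_{0,\eta}\beta_0}
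=\eta_i+O(|\eta|^2),\qquad
\beta_i^\eta:=\beta_i-\mathsf c_i(\eta)\beta_0\qquad(1\le i\le n).
\]
The map $\mathsf c$ is analytic near $0$, since $\phi_*$ is analytic where it
does not vanish. Let $E_\eta$ be the space of odd $w\in H^1_0(\Omega_V)$ with
$\int w\beta_i^\eta=0$ for $1\le i\le n$. Consider the problem
\begin{equation}\label{LS}
w\in E_\eta,\quad\mu\in\R^n,\qquad
-\Delta w=\lambda b(w)+\sum_{i=1}^n\mu_i\beta_i^\eta\ \text{ in }\Omega_V .
\end{equation}
Its linearization at $(V,\eta,w,\mu)=(0,0,\phi_*,0)$ is
\[
\mathbb L(h,\mu):=\Big(\mathcal L_{\phi_*}h-\sum\mu_i\beta_i,\
\big(\textstyle\int h\beta_i\big)_{i=1}^n\Big).
\]
By Lemma~\ref{L:ref}, $\mathbb L$ is an isomorphism on odd functions, both in
the energy spaces and in the H\"older spaces.

Pull \eqref{LS} back by $\Phi_V$, which is the identity on the supports of the
$\beta_i$, and apply the implicit function theorem. For small $|V|_1$ and
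$|\eta|$ there is a unique solution $(\phi_{V,\eta},\mu)$ with
$(\phi_{V,\eta}\circ\Phi_V,\mu)$ near $(\phi_*,0)$ in $H^1_0\times\R^n$, and it
is of class $C^1$ in $(V,\eta)$. By Lemma~\ref{L:ref} and continuity,
\begin{equation}\label{index}
J''(\phi_{V,\eta})\text{ is non-degenerate and of index one on }E_\eta .
\end{equation}

The \emph{reduced energy} is $g_V(\eta):=J(\phi_{V,\eta})$. Note that
$g_0\equiv J_*:=J(\phi_*)$. Differentiating the constraint, we find
\begin{equation}\label{gradg}
\nabla g_V(\eta)=\Big(\int\phi_{V,\eta}\beta_0\Big)
\sum_{i=1}^n\mu_i\nabla\mathsf c_i(\eta).
\end{equation}
Thus $\phi_{V,\eta}$ is a profile if and only if $\nabla g_V(\eta)=0$.

Since the constraint does not depend on $V$, the derivative $g_V'[W]$ with
respect to $V$ is the partial derivative of the pulled-back functional. The
latter is of class $C^1$ in $(V,w)$. Hence, uniformly for small $V,W,\eta$,
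\begin{equation}\label{quad}
|g_{V+W}-g_V-g_V'[W]|\le C|W|_1^2 .
\end{equation}
By \eqref{had},
\begin{equation}\label{kernel}
g_V'[W](\eta)=-\int_{\Sph^{n-1}}\int_\R k(\eta,y,t)W(y,t)\,\d t\,\d y,
\end{equation}
where $k:=\frac12(1+t^2)^{-N/2}(1+V)^n\,|\nabla\phi_{V,\eta}|^2\circ\Phi_V$ on
the unit sphere.

\subsection{Straightening the nodal set}
Although $b$ is not smooth, $g_V$ is. In the rest of this section, constants do
not depend on $V$, $\eta$ or $\varrho$.

\begin{lemma}\label{L:str}
There are $\delta_0,\rho_0\in(0,1)$ such that the following holds for
$|V|_6\le\delta_0$ and $|\eta|\le\rho_0$.
\begin{enumerate}
\item[(i)] $\phi_{V,\eta}\circ\Phi_V$ is bounded in $C^{2,\alpha}$. There is a
function $\tau(\eta,y)$ with $|\tau|\le1/4$ and $|\tau-\eta\cdot y|\le C|V|_6$
such that
\[
\tilde k(\eta,y,t):=t^{-2}k(\eta,y,\tau(\eta,y)+t)
\]
is continuous and satisfies $\tilde k\ge c$ for $|t|\le9/2$.
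\item[(ii)] If $M\ge2$ and $|V|_{M+4}\le1$, then all derivatives of $\tau$ and
$\tilde k$ of order at most $M$ with respect to $\partial_\eta$, $\partial_y$
and $t\partial_t$ are bounded by $C_M$.
\item[(iii)] If $|V|_{6,\varrho}\le\delta_0$, then
$|\nabla^jg_V|\le C\,j!\,(C/\varrho)^j$ for all $j\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: a chart.} Let $\mathcal Y$ be the space of odd functions in
$C^{2,\alpha}(\overline{\Omega_*})$ that vanish on the boundary. Let $d(z)$ be a
smooth defining function of $\Sigma$, positive inside. Recall that a
$C^{j,\alpha}$ function vanishing on a smooth hypersurface, divided by a
defining function of that hypersurface, lies in $C^{j-1,\alpha}$. Hence the
Banach algebra
\[
\mathcal B:=\{\tau\in C^{1,\alpha}(\Sigma):d\,\nabla^2\tau\in C^\alpha(\Sigma)\}
\]
contains $w/d$ whenever $w\in C^{2,\alpha}(\Sigma)$ vanishes on
$\partial\Sigma$. Its positive elements are invertible. For small
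$h\in\mathcal Y$ define
\begin{gather*}
\tau_h(z):=-\frac{h(z,0)}{\partial_t\phi_*(z,0)},\qquad
T_h(z,t):=(z,t+\vartheta(t)\tau_h(z)),\\
U_h:=\phi_*+h+\vartheta\tau_h\,\partial_t\phi_* .
\end{gather*}
By Lemma~\ref{L:ref}(i), $h\mapsto\tau_h$ is bounded into $\mathcal B$. Since
$\partial_t\phi_*\in C^{2,\alpha}$ vanishes on the boundary, $h\mapsto U_h$ is
a bounded affine map into $\mathcal Y$.

By construction, $U_h$ also vanishes on $\{t=0\}$. Dividing twice and using
Lemma~\ref{L:ref}(i), we see that $h\mapsto U_h/\phi_*$ is bounded and affine
into $C^\alpha$. Therefore
\[
b(U_h)=b(\phi_*)\,(U_h/\phi_*)^{q-1}
\]
is an \emph{analytic} function of $h$ near $0$, with values in $C^\alpha$.

In the coordinates $(z,t)$ we have $(\partial_iw)\circ T_h=D_i(w\circ T_h)$,
where
\[
D_i:=\partial_i-\frac{\partial_i(\vartheta\tau_h)}{1+\vartheta'\tau_h}\,\partial_t .
\]
Second derivatives of $\tau_h$ enter $D_iD_jU_h$ only through
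$\nabla^2\tau_h\,\partial_tU_h=(d\,\nabla^2\tau_h)(\partial_tU_h/d)$, and both
factors are in $C^\alpha$. So $D_iU_h$ and $D_iD_jU_h$ are analytic in $h$ with
values in $C^\alpha$, and $U_h\circ T_h^{-1}\in\mathcal Y$.

\emph{Step 2: the equation.} To gain regularity in $y$ and $t$ we use the
parameter trick of Angenent \cite{An}. For $(Q,\ell)\in SO(n)\times\R$ near
$({\rm id},0)$, let $\Theta(z,t):=(Qz,\,t+\ell t\vartheta(t/10))$. This is a
smooth odd diffeomorphism of $\overline{\Omega_*}$. Let
$a^{ij}\partial_{ij}+a^i\partial_i$ be the pull-back of $\Delta$ by
$\Phi_V\circ\Theta$. We look for a solution of \eqref{LS} with
$w\circ\Phi_V\circ\Theta\circ T_h=U_h$. The problem becomes $\mathcal F=0$,
where the components of $\mathcal F(h,\mu;\eta,Q,\ell)$ are
\begin{gather*}
-(a^{ij}\circ T_h)D_iD_jU_h-(a^i\circ T_h)D_iU_h-\lambda b(U_h)
-\sum\mu_i\,\beta_i^\eta\circ\Theta,\\
\int U_h\,(\beta_i^\eta\circ\Theta)\,|\det\nabla\Theta|\,\d x\qquad(1\le i\le n).
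\end{gather*}

If $|V|_{M+4}\le1$, the coefficients are bounded in $C^{M+2}$, and so
$\mathcal F$ is bounded in $C^M$. Its $C^1$ distance from the map for $V=0$ is
$O(|V|_6)$. For fixed $h$ we have
$U_{\vep h}\circ T_{\vep h}^{-1}=\phi_*+\vep h+o(\vep)$ uniformly. Testing
against $C_c^\infty$ functions, we deduce that the derivative of $\mathcal F$ in
$(h,\mu)$ at the base point is $\mathbb L$.

Hence, for small $\delta_0$ and parameters in a fixed neighbourhood, the map
$(h,\mu)\mapsto(h,\mu)-\mathbb L^{-1}\mathcal F$ is a $\frac12$-contraction of a
small fixed ball. Its fixed point is bounded in $C^M$ as a function of
$(\eta,Q,\ell)$, and it lies within $C|V|_6$ of the fixed point for $V=0$. By
uniqueness for \eqref{LS}, the corresponding $w$ is $\phi_{V,\eta}$.

\emph{Step 3: proof of {\rm(i)} and {\rm(ii)}.} Let $\tau(\eta,\cdot)$ be
$\tau_h$ for $\Theta={\rm id}$. Its graph is the nodal set of
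$\phi_{V,\eta}\circ\Phi_V$, so for general $\Theta$ we have
$\tau(\eta,Qz)=(1+\ell)\tau_h(z)$. This proves the claims on $\tau$.

Let $\mathsf e(\eta,y,t)$ be the derivative of $\phi_{V,\eta}\circ\Phi_V$ with
respect to $|z|$ at $|z|=1$. Then $k$ is $\mathsf e^2$ times a smooth positive
function of $y,t,V,\nabla V$. For $|t|\le5$,
\[
t^{-1}\mathsf e\big(\eta,Qy,(1+\ell)t+\vartheta(t)\tau(\eta,Qy)\big)
=\frac{U_h}{\phi_*}(y,t)\,\frac{\partial_{|z|}\phi_*(y,t)}t .
\]
The right-hand side is bounded away from zero. It is bounded in $C^M$ as a
function of $(\eta,Q,\ell)$ with values in the continuous functions of $(y,t)$.
For $|t|\le1/2$, derivatives in $Q$ and $\ell$ produce $\partial_y$ and
$t\partial_t$. For $1/4\le|t|\le5$, the third argument of $\mathsf e$ can be
used as a variable in place of $\ell$, which bounds the ordinary derivatives of
$\mathsf e$. The claims on $\tilde k$ follow.

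\emph{Step 4: proof of {\rm(iii)}.} Take $\Theta={\rm id}$. Since $T_h$ moves
only points with $|t|<1$, the map $\mathcal F$ extends holomorphically to
complex $(h,\mu,\eta)$ with imaginary parts at most $c\varrho$. The contraction
estimate and the bound on $\partial_\eta\mathcal F$ persist. Let $\eta_0$ be
real, and let $\eta$ be complex with $|\eta-\eta_0|\le c'\varrho$, where $c'$ is
small. Then the contraction preserves the complex ball of radius $c\varrho$
around the fixed point for $\eta_0$. So $(h,\mu)$ is holomorphic and bounded in
$\eta$ there, and by \eqref{gradg} so is $\nabla g_V$. Cauchy's estimates give
(iii).
\end{proof}

\subsection{The singularity of the kernel}
Put $\chi(t):=\vartheta(t/4)$ and $\sigma:=\alpha/4$. For $\zeta=\xi y$ with
$\xi>0$ and $y\in\Sph^{n-1}$, define
\begin{gather*}
\varphi(\eta,\zeta):=\xi\,\tau(\eta,y),\\
p(\eta,\zeta):=-\xi^{2q+1}\int_\R(\chi k)(\eta,y,\tau(\eta,y)+t)\,\e^{i\xi t}\,\d t .
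\end{gather*}
The next lemma is the only place where the assumption on $q$ is used.

\begin{lemma}\label{L:symb}
There is an integer $m\ge2n+10$ with the following property. For
$|V|_m\le\delta_0$ and $|\eta|\le\rho_0$ there is a function $p_0(\eta,\zeta)$,
homogeneous of degree zero in $\zeta$, such that $|p_0|\ge c$ and
\[
|\nabla_\eta^i\nabla_\zeta^jp_0|
+|\zeta|^\sigma|\nabla_\eta^i\nabla_\zeta^j(p-p_0)|\le C|\zeta|^{-j}
\qquad(|\zeta|\ge1,\ i+j\le2n+4).
\]
\end{lemma}

\begin{proof}
We take $m=M+4$, with $M$ large depending on $n$, $q$ and $\alpha$. Let
$\mathsf E(t):=|t|^{2q}$ if $q$ is not an integer, and
$\mathsf E(t):=t^{2q}\log|t|$ if $q$ is an odd integer.

\emph{Step 1: a model.} We construct a $C^2$ function $w_q(X_1,X_N)$ on
$\{X_N\ge0\}$ such that
\begin{equation}\label{model}
-\Delta w_q=b(X_1X_N),\qquad w_q(X_1,0)=0,\qquad
\partial_Nw_q(X_1,0)=c_q\frac{\mathsf E(X_1)}{X_1},
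\end{equation}
with $c_q\ne0$. We define it in polar coordinates $(r,\theta)$ for
$0\le\theta\le\pi/2$ and extend it antisymmetrically in $X_1$. Put
$\mathsf s(\theta):=(\frac12\sin2\theta)^{q-1}$. Cauchy's cosine integral gives
\begin{align*}
I_q&:=\int_0^{\pi/2}\mathsf s(\theta)\cos\big(2q(\theta-\tfrac\pi4)\big)\,\d\theta\\
&=2^{-q}\int_{-\pi/2}^{\pi/2}\cos^{q-1}\theta\,\cos q\theta\,\d\theta
=\frac{\sqrt\pi\,\Gamma(q)}{2^{2q-1}\Gamma(q+\frac12)}>0 .
\end{align*}

If $q$ is not an integer, take $w_q=r^{2q}\Upsilon(\theta)$, where
$\Upsilon''+4q^2\Upsilon=-\mathsf s$ and $\Upsilon(0)=\Upsilon(\pi/2)=0$. This
problem has a unique solution, which is symmetric about $\pi/4$. Testing with
the cosine above gives $2\Upsilon'(0)\cos(q\pi/2)=I_q$. So
$c_q=\Upsilon'(0)\ne0$.

If $q$ is an odd integer, that cosine is $\pm\sin2q\theta$. Take
$w_q=r^{2q}(\Upsilon(\theta)+\ell\log r\,\sin2q\theta)$, where
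$\Upsilon''+4q^2\Upsilon=-\mathsf s-4q\ell\sin2q\theta$ with the same boundary
conditions. This is solvable for exactly one $\ell$, and $\ell\ne0$ because
$I_q\ne0$. Choosing the solution with $\Upsilon'(0)=0$, we get $c_q=2q\ell$.

\emph{Step 2: expansion of $k$.} Fix $(\eta,y)$, and let
$x_0\in\partial\Omega_V$ correspond to $(y,\tau(\eta,y))$. Near $x_0$, choose
coordinates $X$ centred at $x_0$ and orthonormal there, in which $\Omega_V$ is
$\{X_N>0\}$. The Laplacian becomes $L=\Delta+O(|X|)\nabla^2+O(1)\nabla$. The
function $w=\phi_{V,\eta}$ vanishes on $\{X_N=0\}$, and $\nabla w(0)=0$,
$Lw(0)=0$. After a rotation, therefore,
\[
w=\kappa X_1X_N+O(|X|^{2+\alpha}),\qquad\kappa\ge0 .
\]

Along the boundary curve corresponding to $t\mapsto(y,\tau+t)$, write
$X_1=\iota t+O(t^2)$. Then $\tilde k(\eta,y,0)=\mathsf j\kappa^2\iota^2$, where
$\mathsf j:=\frac12(1+\tau^2)^{-N/2}(1+V(y,\tau))^n$. So $\kappa\iota\ne0$.
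Moreover, $1/|\iota|$ is the length at $x_0$ of the gradient on
$\partial\Omega_V$ of the function $t-\tau(\eta,y)$. By Lemma~\ref{L:str},
$\kappa$ and $|\iota|$ are bounded away from zero and bounded in $C^{M-1}$ as
functions of $(\eta,y)$.

By \eqref{model}, $L(w-\lambda\kappa^{q-1}w_q)=O(|X|^{2q-2+\alpha})$.
Lemma~\ref{L:pt} then gives, on $\{X_N=0\}$,
\[
\partial_Nw=\Pi_1(X)+\lambda c_q\kappa^{q-1}\mathsf E(X_1)/X_1+O(|X|^{2q-1+\alpha}),
\]
with a polynomial $\Pi_1=\kappa X_1+O(|X|^2)$. We square this, restrict it to
the curve above and expand the smooth factors. The result is
\begin{equation}\label{kexp}
k(\eta,y,\tau+t)=\Pi(t)+A(\eta,y)\mathsf E(t)+O(|t|^{2q+\alpha}),
\end{equation}
where $\Pi$ is a polynomial with bounded degree and coefficients, and
$A:=2\lambda c_q\mathsf j\kappa^q|\iota|^{2q}$. Thus $|A|\ge c$, and $A$ is
bounded in $C^{M-1}$.

\emph{Step 3: the Fourier transform.} Let
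$\mathsf r(t):=(\chi k)(\eta,y,\tau+t)-\vartheta(t)(\Pi+A\mathsf E)(t)$. Then
$|\mathsf r|\le C|t|^{2q+\alpha}$ by \eqref{kexp}, and
$|(t\partial_t)^j\mathsf r|\le C$ for $j\le M$ by Lemma~\ref{L:str}(ii). For
large $M$, interpolation on dyadic intervals gives
\[
|(t\partial_t)^j\mathsf r|\le C|t|^{2q+\alpha/2}
\quad\text{for }j\le j_1:=\lceil2q\rceil+2 .
\]
The dyadic piece $|t|\sim r$ therefore contributes at most
$Cr^{2q+1+\alpha/2}\min\{1,(r\xi)^{-j_1}\}$ to the Fourier transform of
$\mathsf r$. The sum over all pieces is $O(\xi^{-2q-1-\alpha/2})$.

The transform of $\vartheta\Pi$ decays rapidly. Up to a rapidly decaying term,
that of $\vartheta\mathsf E$ is $c_q'\xi^{-2q-1}$. Here
$c_q'=-2\Gamma(2q+1)\sin\pi q$ for non-integer $q$, and $|c_q'|=\pi(2q)!$ for
odd $q$, so $c_q'\ne0$. With $p_0:=-c_q'A$ we obtain
\[
\xi^{-2q-1}(p-p_0)=O(\xi^{-2q-1-\alpha/2}).
\]
By Lemma~\ref{L:str}(ii), the derivatives of the left-hand side with respect to
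$\partial_\eta$, $\partial_y$ and $\xi\partial_\xi$ are bounded up to order
$M-1$ for $\xi\ge1$. A second interpolation, on dyadic intervals of $\xi$,
completes the proof if $M$ is large.
\end{proof}

\section{Realization of smooth functions as reduced energies}\label{S:real}

We first construct an approximate right inverse of $g_V'$. The parametrix is the
usual one for generalized Radon transforms (cf.\ \cite{Be}), but we need control
of its frequencies. Write $\mathcal T_\Lambda(h)$ for the $L^2$ norm of the
Fourier transform $\hat h$ outside $B_\Lambda$.

\begin{lemma}\label{L:inv}
There are $\delta_1\in(0,\delta_0)$, $\rho\in(0,\rho_0/8)$ and constants $C,C_k$
with the following property. If $|V|_m\le\delta_1$, $\Lambda\ge4$, and
$h\in L^2(\R^n)$ is real and supported in $B_{2\rho}$, then there is
$W\in\mathcal V$ such that
\begin{gather}
|W|_{k,1/\Lambda}\le C_k\Lambda^{C_k}\|h\|_2\quad\text{for all }k,\label{Wb}\\
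\|g_V'[W]-h\|_{L^2(B_{2\rho})}\le C\Lambda^{-\sigma}\|h\|_2
+C\mathcal T_{\Lambda/8}(h).\label{We}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: an oscillatory integral.} Let $w$ be smooth and supported in
$\{1\le|\zeta|\le\Lambda+1\}$. Let $W\in\mathcal V$ be the real part of the even
part of
\begin{equation}\label{Wdef}
\chi(t)\int_0^\infty\e^{i\xi t}w(\xi y)\,\xi^{n+2q}\,\d\xi .
\end{equation}
Since $k$ is real and even, \eqref{kernel} gives
\[
g_V'[W]={\rm Re}\,\mathcal Pw,\qquad
\mathcal Pw(\eta):=\int_{\R^n}\e^{i\varphi(\eta,\zeta)}p(\eta,\zeta)w(\zeta)\,\d\zeta .
\]

Write $\varphi(\eta,\zeta)-\varphi(\eta',\zeta)=(\eta-\eta')\cdot\Xi$, where
$\Xi(\eta,\eta',\zeta)$ is the mean of $\nabla_\eta\varphi(\cdot,\zeta)$ over the
segment $[\eta',\eta]$. By Lemma~\ref{L:str} and interpolation,
$\tau-\eta\cdot y$ is small in $C^2$ when $\delta_1$ is small. So we may assume
$|\nabla_\zeta\Xi-{\rm id}|\le1/2$. Then $\zeta\mapsto\Xi$ is a diffeomorphism
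of $\R^n\setminus\{0\}$, homogeneous of degree one.

Put $p^\sharp:=(1-\vartheta(|\zeta|/4))\,|\det\nabla_\eta\nabla_\zeta\varphi|/p_0$.
For $h$ supported in $B_{\rho_0/2}$, define
\[
\mathcal Q_\Lambda h(\zeta):=(2\pi)^{-n}\vartheta(|\zeta|/\Lambda)
\int\e^{-i\varphi(\eta',\zeta)}p^\sharp(\eta',\zeta)h(\eta')\,\d\eta' .
\]
Changing variables from $\zeta$ to $\Xi$ (Kuranishi's trick), we get
$\mathcal P\mathcal Q_\Lambda h=\Op(\vartheta(|\zeta|/\Lambda)\mathsf a)h$ on
$B_{\rho_0/2}$, where $\zeta=\zeta(\eta,\eta',\Xi)$ and
\begin{gather*}
\Op(\mathsf a)h(\eta):=(2\pi)^{-n}\iint\e^{i(\eta-\eta')\cdot\Xi}
\mathsf a(\eta,\eta',\Xi)h(\eta')\,\d\eta'\,\d\Xi,\\
\mathsf a:=\vartheta\Big(\frac{|\eta|}{\rho_0}\Big)
\vartheta\Big(\frac{|\eta'|}{\rho_0}\Big)\mathsf a_1,\qquad
\mathsf a_1:=\frac{p(\eta,\zeta)\,p^\sharp(\eta',\zeta)}{|\det\nabla_\zeta\Xi|}.
\end{gather*}

\emph{Step 2: operator bounds.} Let $\mathsf b$ be any amplitude supported in
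$|\eta|,|\eta'|\le\rho_0$ whose derivatives in $(\eta,\eta')$ of order at most
$2n+2$ are bounded by $C\mathsf m(\Xi)$. Fourier inversion in $(\eta,\eta')$
writes $\Op(\mathsf b)$ as an integral over $(\theta,\theta')\in\R^{2n}$ of
operators $\e^{i\theta\cdot\eta}\,\mathsf M_{\theta,\theta'}\,\e^{i\theta'\cdot\eta'}$.
Here $\mathsf M_{\theta,\theta'}$ is a Fourier multiplier bounded by
$C\mathsf m(\Xi)(1+|\theta|+|\theta'|)^{-2n-2}$. This has two consequences.
\begin{itemize}
\item If $\mathsf m=(1+|\Xi|)^{-\sigma}$, then $\Op(\mathsf b):L^2\to H^\sigma$
is bounded.
\item If $\mathsf m$ is the indicator of $\{|\Xi|\ge\Lambda/4\}$, then splitting
the integral at $|\theta'|=\Lambda/8$ gives
$\|\Op(\mathsf b)h\|_2\le C\mathcal T_{\Lambda/8}(h)+C\Lambda^{-1}\|h\|_2$.
\end{itemize}

By Lemma~\ref{L:symb}, $\mathsf a_1(\eta,\eta,\Xi)-1$ satisfies the first bound.
The difference $\mathsf a_1(\eta,\eta',\Xi)-\mathsf a_1(\eta,\eta,\Xi)$ is
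$\eta-\eta'$ times a symbol of order zero. An integration by parts in $\Xi$
turns it into an amplitude of order $-1$. Therefore
$\Op(\mathsf a)h=h+Kh$ for $h$ supported in $B_{\rho_0/2}$, with
$K:L^2\to H^\sigma$ bounded uniformly in $V$. The second bound applies to
$(1-\vartheta(|\zeta|/\Lambda))\mathsf a$. Hence
\begin{equation}\label{param}
\|\mathcal P\mathcal Q_\Lambda h-h-Kh\|_{L^2(B_{\rho_0/2})}
\le C\mathcal T_{\Lambda/8}(h)+C\Lambda^{-1}\|h\|_2 .
\end{equation}

\emph{Step 3: conclusion.} Let $\chi_\rho:=\vartheta(|\eta|/(4\rho))$. By the
H\"older and Sobolev inequalities, $\chi_\rho K$ has norm at most
$C\rho^\sigma$ on $L^2$. Fix $\rho$ so that this is at most $1/2$. Given $h$ as
in the lemma, solve $\tilde h+\chi_\rho K\tilde h=h$. Then $\tilde h$ is
supported in $B_{4\rho}$, $\tilde h+K\tilde h=h$ on $B_{2\rho}$, and
\[
\|\tilde h\|_2\le2\|h\|_2,\qquad
\mathcal T_{\Lambda/8}(\tilde h)\le\mathcal T_{\Lambda/8}(h)+C\Lambda^{-\sigma}\|h\|_2 .
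\]
By \eqref{param}, $\mathcal P\mathcal Q_\Lambda\tilde h-h$ obeys the bound in
\eqref{We}.

The function $\mathcal Q_\Lambda\tilde h$ is bounded by $C\|h\|_2$ and supported
in $\{2\le|\zeta|\le\Lambda\}$. Let $w$ be its mollification at scale
$\Lambda^{-n-1}$. Since $\e^{i\varphi}p$ has bounded $\zeta$-gradient for
$|\zeta|\ge1$, we have
$|\mathcal Pw-\mathcal P\mathcal Q_\Lambda\tilde h|\le C\Lambda^{-1}\|h\|_2$.
This gives \eqref{We}. Finally,
$\|w\|_{C^k}\le C_k\Lambda^{(n+1)k}\|h\|_2$ and $\chi=1$ on $[-2,2]$, so
\eqref{Wb} follows from \eqref{Wdef}.
\end{proof}

\begin{theorem}[Realization of reduced energies]\label{T:real}
Let $N\ge2$, suppose that $q$ is not an even integer, and let
$G\in C^\infty(\R^n)$ be real. Every $C^\infty$-neighbourhood of $0$ in
$\mathcal V$ contains, for all sufficiently small $\vep>0$, a function $V$ such
that
\[
g_V=J_*+\vep G\quad\text{on }B_\rho .
\]
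\end{theorem}

\begin{proof}
We use a Newton scheme with analytic smoothing, in the spirit of Moser
\cite{Mo}. Let $\Lambda_j:=(j!)^4$ and $D_j:=B_{(1+1/j)\rho}$. Call a sequence
\emph{negligible} if it is $O(\Lambda_j^{-k})$ for every $k$. For example,
$\e^{-cj^2}$ is negligible. Choose Gevrey cut-offs $\chi_j\in C_c^\infty(D_j)$
with $0\le\chi_j\le1$, $\chi_j=1$ on $D_{j+1}$, and
$|\nabla^k\chi_j|\le C(Cj^2)^kk!^2$ for all $k$.

Let $0<\vep\le1$ and $j\ge2$, and suppose that
$|V_j|_{m,1/\Lambda_j}\le\delta_1$. Put $e_j:=J_*+\vep G-g_{V_j}$. By
Lemma~\ref{L:str}(iii), $|\nabla^k(\chi_jg_{V_j})|\le C(C\Lambda_j)^kk!^2$. So
the Fourier transform of $\chi_jg_{V_j}$ is bounded by
$C\exp(-c(|\Xi|/\Lambda_j)^{1/2})$, and
\[
\mathcal T_{\Lambda_{j+1}/8}(\chi_jg_{V_j})\le C\Lambda_j^{n/2}\e^{-cj^2}.
\]
The corresponding tail of $\chi_j(J_*+\vep G)$ is at most
$C_{k,G}\,j^{2k}\Lambda_j^{-k}$ for each $k$.

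Let $W_j$ be given by Lemma~\ref{L:inv} for $V=V_j$, $h=\chi_je_j$ and
$\Lambda=\Lambda_{j+1}$, and set $V_{j+1}:=V_j+W_j$. Suppose that
$\|e_j\|_{L^2(D_j)}\le r$ and $|V_{j+1}|_m\le\delta_1$. Then \eqref{quad},
\eqref{Wb} and \eqref{We} give
\begin{equation}\label{step}
\|e_{j+1}\|_{L^2(D_{j+1})}\le\big(C\Lambda_j^{-\sigma}+C\Lambda_{j+1}^Cr\big)r+\epsilon_j,
\end{equation}
where $(\epsilon_j)$ is a positive negligible sequence independent of $\vep$ and
$V_j$.

Define $r_2:=1$ and $r_{j+1}:=\e^{-j}r_j+\epsilon_j$. This sequence is
negligible, because
$\Lambda_{j+1}^kr_{j+1}\le\e^{-j}(j+1)^{4k}\Lambda_j^kr_j+O(1)$ for each $k$.
Choose $j_0$ so large that
\[
C\Lambda_j^{-\sigma}+C\Lambda_{j+1}^Cr_j\le\e^{-j}\quad(j\ge j_0),\qquad
\sum_{j\ge j_0}C_m\Lambda_{j+1}^{C_m}r_j\le\delta_1 .
\]
Start from $V_{j_0}=0$, with $\vep\|G\|_{L^2(B_{2\rho})}\le r_{j_0}$. By
\eqref{Wb}, \eqref{step} and induction, $|V_j|_{m,1/\Lambda_j}\le\delta_1$ and
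$\|e_j\|_{L^2(D_j)}\le r_j$ for all $j\ge j_0$.

By \eqref{Wb}, $V:=\sum_{j\ge j_0}W_j$ converges in every $C^k$. Any given norm
$|V|_k$ is as small as we wish if $j_0$ is large. Since $g_{V_j}\to g_V$
uniformly, the theorem follows.
\end{proof}

\begin{remark}[Critical values]
If $G$ has uncountably many critical values in $B_\rho$, then by \eqref{gradg}
the functional $J$ has uncountably many critical values on the smooth domain
$\Omega_V$.
\end{remark}

\section{Non-convergent and slowly convergent flows}\label{S:flow}

Let $G\ge0$ be smooth and satisfy the following condition.
\begin{enumerate}
\item[(G)] $G^{1/(4q)}$ is Lipschitz on $B_\rho$, $G>0$ on $\partial B_\rho$,
$G$ has a zero in $B_\rho$, and $\nabla G\ne0$ at all points of $B_\rho$ where
$G$ is positive and sufficiently small.
\end{enumerate}
Fix a small $V$ and $\vep>0$ as in Theorem~\ref{T:real}. Write
$\Omega=\Omega_V$, $\phi_\eta=\phi_{V,\eta}$ and $g=g_V$. Constants may now
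depend on these choices. For $w\ne0$ set
\[
\hat w:=w/\|w\|_q,\qquad D(w):=\|\Delta\hat w+R(w)b(\hat w)\|_{H^{-1}(\Omega)}.
\]

Let $\mathcal U$ be the set of nonzero $w$ such that $w\in E_\eta$ and
$\|\hat w-\hat\phi_\eta\|_q<\delta$ for some $\eta\in B_\rho$. For small
$\delta$, the parameter $\eta=\eta(w)$ is determined by
$\mathsf c_i(\eta)=\int w\beta_i/\int w\beta_0$. It is a Lipschitz function of
$\hat w\in L^q$, and $\mathcal U$ is open among odd functions for the $L^q$
topology.

\begin{lemma}[Transversal gradient inequality]\label{L:tube}
If $\delta$ is small, $w\in\mathcal U$, $\eta=\eta(w)$ and
$I(w)\le g(\eta)+\delta$, then
\[
c\|\hat w-\hat\phi_\eta\|_q^2\le I(w)-g(\eta)\le CD(w)^2 .
\]
\end{lemma}

\begin{proof}
Testing \eqref{LS} with $\phi_\eta$ shows that $\phi_\eta$ lies on the Nehari
manifold $\mathcal N=\{w\ne0:\langle J'(w),w\rangle=0\}$. By scale invariance we
may assume $w\in\mathcal N$, so that $I(w)=J(w)$. We have
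\[
\|\nabla(\hat w-\hat\phi_\eta)\|_2^2
=R(w)-R(\phi_\eta)+2\int\Delta\hat\phi_\eta\,(\hat w-\hat\phi_\eta)\le C\delta .
\]
Hence $w$ is close to $\phi_\eta$ in $H^1_0$, and $\|J'(w)\|_{H^{-1}}\le CD(w)$.

The tangent space of $\mathcal N\cap E_\eta$ at $\phi_\eta$ is the
$J''(\phi_\eta)$-orthogonal complement of $\phi_\eta$ in $E_\eta$, and
$J''(\phi_\eta)$ is negative in the direction $\phi_\eta$. By \eqref{index}, it
is positive definite on this tangent space. So $J(w)-g(\eta)$ is comparable to
$\|w-\phi_\eta\|_{H^1_0}^2$. The non-degeneracy in \eqref{index} also gives
$\|w-\phi_\eta\|_{H^1_0}\le C\|J'(w)\|_{H^{-1}}$. The constants are uniform for
$\eta\in\overline{B_\rho}$ by compactness.
\end{proof}

Odd data give odd solutions, by uniqueness. As long as $v(s)\in\mathcal U$, put
\[
\eta(s):=\eta(v(s)),\qquad\mathcal G(s):=\vep G(\eta(s)),\qquad
H(s):=I(v(s))-J_* .
\]

\begin{lemma}[The energy follows the reduced energy]\label{L:trap}
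There is $\delta'>0$ such that, if
\begin{equation}\label{data}
u_0\in\mathcal U\quad\text{and}\quad H(0)<2\mathcal G(0)<\delta',
\end{equation}
then $v(s)\in\mathcal U$ for all $s\ge0$, $\eta(s)$ is continuous, $H$ is
non-increasing, and:
\begin{enumerate}
\item[(i)] $\mathcal G(s)\le H(s)\le3\mathcal G(s)$;
\item[(ii)] $|\eta(s_1)-\eta(s_0)|^{2q}\le C(s_1-s_0)\,\mathcal G(s_0)$ for
$s_0<s_1$;
\item[(iii)] $\mathcal G(s)\to0$ and $\|v(s)-\phi_{\eta(s)}\|_{H^1_0}\to0$ as
$s\to\infty$.
\end{enumerate}
\end{lemma}

Condition \eqref{data} defines an open set of odd data. It contains $\phi_\eta$
whenever $G(\eta)$ is positive and small.

\begin{proof}
We use the following properties of energy solutions (see \cite[\S2]{A16} and
\cite[\S2]{AM}). The function $u$ is continuous in $L^q$, and $R(u)$ is
non-increasing. With $M:=\|u\|_q^q$ and $Y:=|u|^{(q-2)/2}u$, one has
$\partial_tY\in L^2(0,\infty;L^2)$ and, for a.e.\ $t$,
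\[
M'=-q'\|\nabla u\|_2^2,\qquad
\frac{\d}{\d t}\|\nabla u\|_2^2\le-\frac8{qq'}\|\partial_tY\|_2^2 .
\]
Let $\tilde Y:=Y/\sqrt M$. Since
$\|\partial_tY\|_2^2=(M')^2/(4M)+M\|\partial_t\tilde Y\|_2^2$, we obtain
\[
\frac{\d}{\d t}R(u)\le-\frac8{qq'}M^{1-2/q}\|\partial_t\tilde Y\|_2^2 .
\]
Next, \eqref{fde} and H\"older's inequality give
\[
M^{2/q-1}D(u)=\|\partial_tb(\hat u)\|_{H^{-1}}
\le C\|\partial_tb(\hat u)\|_{q'}\le C\|\partial_t\tilde Y\|_2 .
\]
Now $\d t/\d s=t_*-t$ is comparable to $M^{1-2/q}$. More precisely,
$M'=-q'R(u)M^{2/q}$ and $c\le R(u)\le R(u_0)$, so the constants are uniform under
\eqref{data}. It follows that
\begin{equation}\label{diss}
\|\partial_sb(\hat v)\|_{H^{-1}}\le CD(v),\qquad D(v)^2\le-CH'\qquad\text{a.e.}
\end{equation}

While $v(s)\in\mathcal U$, Lemma~\ref{L:tube} gives
\[
c\|\hat v-\hat\phi_{\eta(s)}\|_q^2+\mathcal G(s)\le H(s)<\delta' .
\]
Since $G>0$ on $\partial B_\rho$, for small $\delta'$ the solution cannot reach
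the boundary of $\mathcal U$. Using
$c\|w_1-w_0\|_q^q\le\langle b(w_1)-b(w_0),w_1-w_0\rangle$ and \eqref{diss}, we
also get
\begin{equation}\label{move}
|\eta(s_1)-\eta(s_0)|^q\le C\int_{s_0}^{s_1}D(v)\,\d s .
\end{equation}

To prove the upper bound in (i), suppose that $H(s_1)>2\mathcal G(s_1)$. Let
$s_0$ be the supremum of all $s<s_1$ with $H(s)\le2\mathcal G(s)$. As $H$ is
non-increasing and $\mathcal G$ is continuous, $H(s_0)\le2\mathcal G(s_0)$. On
$(s_0,s_1]$, Lemma~\ref{L:tube} gives $0<H\le2(H-\mathcal G)\le CD(v)^2$. So
$D(v)\le-CH'/\sqrt H$ there, and \eqref{move} yields
\[
|\eta(s_1)-\eta(s_0)|\le C\mathcal G(s_0)^{1/(2q)} .
\]
By (G),
$\mathcal G(s_1)^{1/(4q)}\ge\mathcal G(s_0)^{1/(4q)}-C\mathcal G(s_0)^{1/(2q)}$.
For small $\delta'$ this implies $\mathcal G(s_1)\ge\frac23\mathcal G(s_0)$.
Hence $H(s_1)\le2\mathcal G(s_0)\le3\mathcal G(s_1)$.

Assertion (ii) follows from \eqref{move}, the Cauchy--Schwarz inequality,
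\eqref{diss} and (i).

Finally, let $\phi$ be a limit point of $v$. It is a profile in $\mathcal U$
with $I(\phi)\le J_*+\delta'$ and $D(\phi)=0$. Since $\phi\in\mathcal N$,
Lemma~\ref{L:tube} gives $\phi=\phi_\eta$ with $\eta=\eta(\phi)$. Then
$\nabla G(\eta)=0$ by \eqref{gradg}, and so $G(\eta)=0$ by (G). Every sequence
$s_j\to\infty$ has a subsequence along which $v$ converges, so (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:non}]
Here $n\ge2$. Let $\mathcal C_0$ be the circle of radius $\rho/2$ about the
origin in the $(\eta_1,\eta_2)$-plane. Let $\theta$ be the polar angle in this
plane, and put $\mathsf x:=\operatorname{dist}(\eta,\mathcal C_0)^{-2}$. Take a
smooth $G$ that vanishes on $\mathcal C_0$, is positive elsewhere, and near
$\mathcal C_0$ equals
\[
G=\exp\big(-\mathsf x+6\sin(\mathsf x-\theta)\big).
\]
All positive powers of $G$ are smooth. Near $\mathcal C_0$ and off it, the
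gradients of $\mathsf x$ and $\mathsf x-\theta$ are linearly independent, so
$\nabla G\ne0$ there. Thus (G) holds.

Let $u_0$ satisfy \eqref{data}. Let $s^*$ be the first zero of $\mathcal G$, with
$s^*=\infty$ if there is none. Then $\mathsf x(s)\to\infty$ as $s\uparrow s^*$.
Choose $\theta(s)$ continuously. If $\mathsf x-\theta$ is bounded above, then
$\theta(s)\to\infty$. Otherwise, there are $s_0<s_1$ arbitrarily close to $s^*$
at which $\mathsf x-\theta$ equals $2\pi j-\frac\pi2$ and $2\pi j+\frac\pi2$,
respectively, for some integer $j$. By Lemma~\ref{L:trap}(i) and the
monotonicity of $H$, we have $\mathcal G(s_1)\le3\mathcal G(s_0)$. This means
$\mathsf x(s_1)-\mathsf x(s_0)\ge12-\log3$, and hence
\[
\theta(s_1)-\theta(s_0)\ge12-\log3-\pi>2\pi .
\]

In both cases, every point of $\mathcal C_0$ is a limit point of $\eta(s)$ as
$s\uparrow s^*$. Since $\eta$ is continuous, $s^*=\infty$. By
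Lemma~\ref{L:trap}(iii), the $\omega$-limit set of $v$ is the Jordan curve
$\mathcal C=\{\phi_\eta:\eta\in\mathcal C_0\}$. Its elements are odd, so they
change sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:slow}]
Choose $T_j\ge1$ such that $\epsilon(s)\le4^{-j}$ for $s\ge T_j$. Let
$G(\eta)=G_0(|\eta|)^l$ with an integer $l\ge4q$. Here $G_0$ is smooth, vanishes
to infinite order at $0$, has positive derivative on $(0,\infty)$, and is so
small near $0$ that
\[
G_0(2^{-j})^l\le\frac{2^{-2qj}}{jT_{j+1}}\qquad(j\ge1).
\]
Then (G) holds. Let $u_0$ satisfy \eqref{data}. By Lemma~\ref{L:trap}(iii),
$\eta(s)\to0$ and $v(s)\to\phi:=\phi_{V,0}$.

For large $j$, let $s_j$ be the first time at which $|\eta(s)|=2^{-j}$. By
Lemma~\ref{L:trap}(ii), $s_{j+1}-s_j\ge cjT_{j+1}$. So $s_j\to\infty$, and
$s_j\ge T_j$ for large $j$. For $s\in[s_j,s_{j+1})$ with $j$ large, we conclude
that
\[
\|v(s)-\phi\|_q\ge c|\eta(s)|\ge c\,2^{-j-1}\ge4^{-j}\ge\epsilon(s).\qedhere
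\]
\end{proof}

\appendix
\section{Pointwise boundary regularity}

\begin{lemma}\label{L:pt}
Let $\varsigma>2$ be a non-integer. Let $L=a^{ij}\partial_{ij}+a^i\partial_i$
have $C^{\lceil\varsigma\rceil}$ coefficients on a closed half-ball
$\{|X|\le r_0,\ X_N\ge0\}$, with $a^{ij}(0)=\delta^{ij}$. Suppose that
$w\in C^2$ vanishes on $\{X_N=0\}$ and that $|Lw|\le C_0|X|^{\varsigma-2}$. Then
there is a polynomial $\Pi$ of degree less than $\varsigma$ with
\[
|\nabla(w-\Pi)|\le C|X|^{\varsigma-1}.
\]
The constant $C$ and the coefficients of $\Pi$ are controlled by $N$,
$\varsigma$, $r_0$, $C_0$ and the norms of $w$, $a^{ij}$ and $a^i$.
\end{lemma}

\begin{proof}
Fix $p\in(N,\infty)$. Write $f=O_p(\kappa)$ if the $L^p$ mean of $f$ on the
(half-)ball of radius $r$ is $O(r^\kappa)$. We use the pointwise theorem of
Calder\'on and Zygmund \cite{CZ}: if $\kappa>2$ is not an integer,
$w\in W^{2,p}$ on a ball and $\Delta w=O_p(\kappa-2)$, then there is a
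polynomial $\Pi$ such that
\begin{equation}\label{cz}
\nabla^j(w-\Pi)=O_p(\kappa-j)\qquad(j=0,1,2),
\end{equation}
with corresponding bounds. The same conclusion holds on a half-ball if $w$
vanishes on the flat part and $\Delta w$ is a polynomial plus $O_p(\kappa-2)$.
To see this, subtract a polynomial that vanishes on the flat part and has the
given polynomial as its Laplacian, and then reflect.

In our situation, $\Delta w=Lw+(\Delta-L)w$, and $(\Delta-L)w$ is a constant
plus $O(|X|)$. So \eqref{cz} holds for the $\kappa\in(2,3)$ for which
$\varsigma-\kappa$ is an integer. Suppose it holds for some
$\kappa\le\varsigma-1$. Then $(\Delta-L)(w-\Pi)=O_p(\kappa-1)$, and
$(\Delta-L)\Pi$ is a polynomial plus $O(|X|^{\kappa-1})$. Hence it holds for
$\kappa+1$. We reach $\kappa=\varsigma$ after finitely many steps, and Morrey's
inequality gives the claim.
\end{proof}

\begin{thebibliography}{99}
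\bibitem{AN} S.~Agmon and L.~Nirenberg, Lower bounds and uniqueness theorems for
solutions of differential equations in a Hilbert space, Comm. Pure Appl. Math.
20 (1967).
\bibitem{A16} G.~Akagi, Stability of non-isolated asymptotic profiles for fast
diffusion, Comm. Math. Phys. 345 (2016), 77--100.
\bibitem{A} G.~Akagi, Rates of convergence to non-degenerate asymptotic profiles
for fast diffusion via energy methods, Arch. Ration. Mech. Anal. 247 (2023),
Paper 23; arXiv:2109.03960.
\bibitem{AIM} G.~Akagi, N.~Ikoma and Y.~Maekawa, Optimal rate of convergence to
nonradial asymptotic profiles for fast diffusion in thin annuli,
arXiv:2611.39380.
\bibitem{AK} G.~Akagi and R.~Kajikiya, Stability analysis of asymptotic profiles
for sign-changing solutions to fast diffusion equations, Manuscripta Math. 141
(2013), 559--587.
\bibitem{AM} G.~Akagi and Y.~Maekawa, Optimal rate of convergence to
nondegenerate asymptotic profiles for fast diffusion in domains,
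arXiv:2312.01685.
\bibitem{An} S.~B.~Angenent, Nonlinear analytic semiflows, Proc. Roy. Soc.
Edinburgh Sect.~A 115 (1990).
\bibitem{BH} J.~G.~Berryman and C.~J.~Holland, Stability of the separable
solution for fast diffusion, Arch. Ration. Mech. Anal. 74 (1980).
\bibitem{Be} G.~Beylkin, The inversion problem and applications of the
generalized Radon transform, Comm. Pure Appl. Math. 37 (1984).
\bibitem{BF} M.~Bonforte and A.~Figalli, Sharp extinction rates for fast
diffusion equations on generic bounded domains, Comm. Pure Appl. Math. 74
(2021).
\bibitem{Br} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de
contractions dans les espaces de Hilbert}, North-Holland, 1973.
\bibitem{CZ} A.~P.~Calder\'on and A.~Zygmund, Local properties of solutions of
elliptic partial differential equations, Studia Math. 20 (1961).
\bibitem{CMS} B.~Choi, R.~J.~McCann and C.~Seis, Asymptotics near extinction for
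nonlinear fast diffusion on a bounded domain, Arch. Ration. Mech. Anal. 247
(2023); arXiv:2202.02769.
\bibitem{CS} B.~Choi and C.~Seis, Finite-dimensional leading order dynamics for
the fast diffusion equation near extinction, arXiv:2308.15032.
\bibitem{FS} E.~Feireisl and F.~Simondon, Convergence for semilinear degenerate
parabolic equations in several space dimensions, J. Dynam. Differential
Equations 12 (2000).
\bibitem{Gu} V.~Guillemin, The Radon transform on Zoll surfaces, Adv. Math. 22
(1976).
\bibitem{JX} T.~Jin and J.~Xiong, Bubbling and extinction for some fast
diffusion equations in bounded domains, arXiv:2008.01311.
\bibitem{Lin} C.-S.~Lin, Uniqueness of least energy solutions to a semilinear
elliptic equation in $\R^2$, Manuscripta Math. 84 (1994).
\bibitem{Mo} J.~Moser, A rapidly convergent iteration method and non-linear
partial differential equations I, II, Ann. Scuola Norm. Sup. Pisa 20 (1966).
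\bibitem{PdM} J.~Palis and W.~de Melo, \emph{Geometric Theory of Dynamical
Systems}, Springer, 1982.
\bibitem{PR} P.~Pol\'a\v cik and K.~P.~Rybakowski, Nonconvergent bounded
trajectories in semilinear heat equations, J. Differential Equations 124 (1996).
\bibitem{PS} P.~Pol\'a\v cik and F.~Simondon, Nonconvergent bounded solutions of
semilinear heat equations on arbitrary domains, J. Differential Equations 186
(2002).
\bibitem{Si} L.~Simon, Asymptotics for a class of non-linear evolution
equations, with applications to geometric problems, Ann. of Math. 118 (1983).
\end{thebibliography}
\end{document}
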